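\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bM}{\overleftarrow{M}}

\begin{document}

\title[Persistence without an invariance principle]{Persistence of correlated sums\\ without an invariance principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lyu and Sivakoff showed that the survival probability of a centered additive functional of a stationary Markov chain, integrated over the starting point, is asymptotic to $\gamma/\sqrt{2\pi t}$, where $\gamma^2$ is the limiting variance. Their argument rests on a functional central limit theorem and on uniform integrability of the running maximum. We give a short proof that needs neither. It stops the walk at a geometric time and applies Taylor's formula to one test function. The proof works for stationary ergodic increments, under a condition implied by the hypothesis of either limit theorem they quote. Their statement leaves this hypothesis out, and we show by example that it cannot be dropped.
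\end{abstract}

\maketitle

\section{Introduction}

Let $S_t=\xi_1+\cdots+\xi_t$ be a real valued random walk with $S_0=0$. The \emph{persistence} problem asks how fast the probability of staying above a fixed level for $t$ steps decays (see \cite{AS} for a survey).

For i.i.d.\ increments the starting point is Sparre Andersen's identity \cite[Section XII.7]{Feller},
\[
\sum_{t\ge0}u^t\,\PP(S_1>0,\dots,S_t>0)=\exp\Big(\sum_{t\ge1}\frac{u^t}{t}\,\PP(S_t>0)\Big),\qquad 0\le u<1 .
\]
One finds the behavior of the right side as $u\to1^-$ and applies a Tauberian theorem. For the simple symmetric random walk the result is
\begin{equation}\label{eq:srw}
\PP(S_1>0,\dots,S_t>0)\sim 1/\sqrt{2\pi t}.
\end{equation}

For correlated increments this identity is not available, but persistence can still be compared with the expected running maximum. This was done by Molchan \cite{Molchan} for fractional Brownian motion, and by Aurzada, Guillotin-Plantard and P\`ene \cite{AGP} for general processes with stationary increments. Lyu and Sivakoff \cite{LS} made the comparison exact by integrating over the starting point, and extended \eqref{eq:srw} to additive functionals of Markov chains. Most of the work in their proof is done by two results of Dedecker and Rio \cite{DR}. An invariance principle reduces the maximum to that of Brownian motion, and a maximal inequality gives convergence of the means.

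Here we remove that whole step and compute the asymptotics of the generating function directly, as one does in the i.i.d.\ case. No weak convergence, martingale approximation or maximal inequality is involved. The only outside results we need are the mean ergodic theorem and the textbook Tauberian theorem that is also used in \cite{LS}.

To state the results, let $(X_t)_{t\in\Z}$ be a stationary process on a general state space, and let $\xi_t=g(X_t)$ be integrable with mean zero. For $t\ge1$, the survival probability from $-r$ and its integral are
\[
Q^\bullet(-r,t)=\PP(S_1\ge r,\dots,S_t\ge r),\qquad
q(t)=\int_0^\infty Q^\bullet(-r,t)\,dr=\EE\Big[\Big(\min_{1\le k\le t}S_k\Big)^{+}\Big].
\]
Note that $q$ is non-increasing. The backward running maximum is $\bM(t)=\max_{0\le k\le t}(\xi_{-1}+\cdots+\xi_{-k})$, where the empty sum is $0$. The first result is Theorem 1 of \cite{LS}.\footnote{Statements from \cite{LS} are quoted from the arXiv version of June 2017. There the factor in (ii) is printed as $\rho$ instead of $1-\rho$. The two agree in the case $\rho=1/2$ that is used.}

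\begin{mainthm}\label{thm:1}
Let $C>0$ and $0<\rho<1$. The following are equivalent as $t\to\infty$:
\begin{enumerate}
\item[(i)] $\EE\bM(t)\sim Ct^{1-\rho}$;
\item[(ii)] $q(t)\sim(1-\rho)\,Ct^{-\rho}$.
\end{enumerate}
\end{mainthm}

Now suppose $\EE\xi_0^2<\infty$, and let $\mathcal G=\sigma(X_t:t\ge0)$. We say that \emph{condition} (H) holds if
\begin{equation}\tag{H}
\eta_u:=\xi_0\sum_{k\ge1}u^k\,\EE(\xi_{-k}\mid\mathcal G)\quad\text{converges in $L^1$ as $u\to1^-$,}
\end{equation}
either for $(X_t)$ or for its time reversal $(X_{-t})$. Taking expectations shows that the \emph{limiting variance}
\[
\gamma^2:=\EE\xi_0^2+2\lim_{u\to1^-}\sum_{k\ge1}u^k\,\EE(\xi_0\xi_k)
\]
then exists. By Abel's theorem it equals $\EE\xi_0^2+2\sum_{k\ge1}\EE(\xi_0\xi_k)$ whenever this series converges. We call the process \emph{ergodic} if shift-invariant events have probability $0$ or $1$, a property that does not depend on the direction of time.

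\begin{mainthm}\label{thm:2}
Suppose that $(X_t)$ is ergodic, $\EE\xi_0^2<\infty$, condition \textup{(H)} holds, and $\gamma^2>0$. Then
\[
\int_0^\infty Q^\bullet(-r,t)\,dr\sim\frac{\gamma}{\sqrt{2\pi}}\,t^{-1/2}\qquad\text{as $t\to\infty$.}
\]
\end{mainthm}

This is the main theorem of \cite{LS} (Theorem 2 there), with the Markov property no longer required. Condition (H) needs a comment. The statement in \cite{LS} lists only ergodicity, square integrability and $0<\gamma<\infty$, and \emph{in that form it is false}, even for an irreducible aperiodic chain on a countable set (Example \ref{ex:counter}). Its proof applies \cite[Corollary 3]{DR}, which has an additional hypothesis, and \cite[Theorem 17.4.4]{MT} is mentioned as an alternative. The hypothesis of each of these two results implies (H), as we check in Examples \ref{ex:DR} and \ref{ex:poisson}. So Theorem \ref{thm:2} covers every case that the original argument establishes.

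Several ideas in the proof come from elsewhere. The link between $q$ and the maximum is from \cite{LS}, and we derive it from the one-step recursion familiar from Garsia's proof of the maximal ergodic theorem \cite{Garsia}. Testing such a recursion against an exponential function, instead of passing to a diffusion limit, is the transform method of queueing theory \cite{HM}. The closest version we know is that of Hurtado-Lange and Grosof \cite{HG}, who treat Markov-modulated queues in steady state through the Poisson equation. Discounted sums of increments are used as in \cite{MW}, and the summation by parts that leads to $\eta_u$ is a discounted form of the telescoping in \cite{DR}. What we add is their combination at a geometric time, where a cancellation gives the generating function of $q$ to leading order.

Section \ref{sec:proof} contains the proofs of both theorems. In Section \ref{sec:examples} we verify (H) for Markov chains and give the counterexample.

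\section{Proof of main results}\label{sec:proof}

We work on path space and write $\theta$ for the measure preserving shift with $X_t\circ\theta=X_{t-1}$. Both theorems start from a recursion for
\[
M(t)=-\min_{0\le k\le t}S_k .
\]

\begin{lemma}\label{lem:key}
For all $t\ge0$,
\[
M(t+1)\circ\theta=(M(t)-\xi_0)^+\qquad\text{and}\qquad q(1)+\cdots+q(t)=\EE M(t)=\EE\bM(t).
\]
\end{lemma}

\begin{proof}
Let $m=\min_{1\le k\le t+1}S_k$. Then $M(t+1)=(-m)^+$ and $m\circ\theta=\xi_0-M(t)$, which gives the recursion. It also gives $\EE M(t+1)-q(t+1)=-\EE m=\EE M(t)$, and we sum over $t$. Finally, $M(t)+S_t=\max_{0\le k\le t}(S_t-S_k)$ has the law of $\bM(t)$, and $\EE S_t=0$.
\end{proof}

We use Karamata's Tauberian theorem in the following form.

\begin{theorem}[{\cite[Theorem XIII.5.5]{Feller}}]\label{thm:tauber}
Let $(a_t)_{t\ge1}$ be non-negative and non-increasing, and let $c,\alpha>0$. The following three relations, the first as $u\to1^-$ and the others as $t\to\infty$, are equivalent:
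\[
\sum_{t\ge1}a_tu^t\sim\frac{c}{(1-u)^{\alpha}},\qquad
a_1+\cdots+a_t\sim\frac{c\,t^\alpha}{\Gamma(\alpha+1)},\qquad
a_t\sim\frac{c\,t^{\alpha-1}}{\Gamma(\alpha)} .
\]
\end{theorem}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:1}}]
By Lemma \ref{lem:key}, (i) and (ii) are the last two of these relations for $a_t=q(t)$, $\alpha=1-\rho$ and $c=C\,\Gamma(2-\rho)$.
\end{proof}

For Theorem \ref{thm:2}, let $N$ be independent of the process with $\PP(N=t)=(1-u)u^t$ for $t\ge0$, and write $M=M(N)$. Since $\PP(N\ge t)=u^t$, Lemma \ref{lem:key} gives
\begin{equation}\label{eq:gf}
\EE M=\sum_{t\ge1}q(t)u^t<\infty .
\end{equation}
Let $\phi$ be a Lipschitz function vanishing on $(-\infty,0]$, let $Y$ be an integrable function of the process $(X_t)$, and suppose that $\phi$ or $Y$ is bounded. Conditioning on $N$, using $M(0)=0$, and then applying $\theta$, we get
\begin{equation}\label{eq:shift}
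\EE[\phi(M)\,Y]=\sum_{t\ge0}(1-u)u^{t+1}\,\EE[\phi(M(t+1))\,Y]
=u\,\EE[\phi(M-\xi_0)\,(Y\circ\theta)].
\end{equation}
The proof consists of a few applications of this identity.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:2}}]
Replacing $(X_t,g)$ by $(X_{-t},-g)$ turns $M(t)$ into $\bM(t)$, so by Lemma \ref{lem:key} it leaves $q$ unchanged. We may therefore assume that $\eta_u\to\eta$ in $L^1$ for the process $(X_t)$ itself. Note that $\EE(\xi_0^2+2\eta)=\gamma^2$.

For $\lambda>0$ define $u\in(0,1)$ by
\[
u^{-1}-1=\tfrac12\gamma^2\lambda^2 .
\]
All limits below are taken as $\lambda\to0$. We will show that $\lambda\,\EE M\to1$. Then $\EE M\sim(\gamma/\sqrt2)(1-u)^{-1/2}$, and the assertion follows from \eqref{eq:gf}, Theorem \ref{thm:tauber} and $\Gamma(1/2)=\sqrt\pi$.

\smallskip
\emph{Step 1: an exact identity.} Put
\[
h(x)=e^{-\lambda x}\,\one(x\ge0),\qquad f(x)=1-e^{-\lambda x^+},\qquad F(x)=\lambda x^+-f(x).
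\]
Both $f$ and $F$ are Lipschitz and vanish on $(-\infty,0]$, with $F'=\lambda f$ everywhere and $f'=\lambda h$ except at $0$. Taylor's formula with integral remainder gives
\begin{align*}
f(M-\xi_0)-f(M)&=-\lambda\xi_0A, & A&:=\int_0^1h(M-s\xi_0)\,ds,\\
F(M-\xi_0)-F(M)&=-\lambda\xi_0f(M)+\tfrac12\lambda^2\xi_0^2B, & B&:=\int_0^12(1-s)\,h(M-s\xi_0)\,ds .
\end{align*}
Let $R=\sum_{k\ge1}u^k\xi_{-k}$. Then $Y=\xi_0+R$ satisfies $u(Y\circ\theta)=R$, so \eqref{eq:shift} with $\phi=f$ yields
\[
\EE[\xi_0f(M)]=\EE\big[(f(M-\xi_0)-f(M))R\big]=-\lambda\,\EE[A\xi_0R]=-\lambda\,\EE[A\eta_u].
\]
The last equality holds because $A\xi_0$ is measurable with respect to $\mathcal G\vee\sigma(N)$ and $N$ is independent of the process. Next, \eqref{eq:shift} with $\phi=F$ and $Y=1$ yields
\[
\tfrac12\gamma^2\lambda^2\,\EE F(M)=\EE[F(M-\xi_0)-F(M)]=\lambda^2\,\EE[A\eta_u]+\tfrac12\lambda^2\,\EE[B\xi_0^2].
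\]
Since $M\ge0$, we have $f(M)=1-h(M)$, and hence
\begin{equation}\label{eq:main}
\gamma^2\big(\lambda\,\EE M-1+\EE h(M)\big)=\EE[B\xi_0^2+2A\eta_u].
\end{equation}
It remains to show that the right side is $\gamma^2\,\EE h(M)+o(1)$. The unknown quantity $\EE h(M)$ then cancels, leaving $\lambda\,\EE M\to1$.

\smallskip
\emph{Step 2: replacing $A$ and $B$ by $h(M)$.} These three variables lie in $[0,1]$, so \eqref{eq:main} already shows that $\lambda\,\EE M$ stays bounded. Let $L=(\xi_0-M)^+$. By $\EE\xi_0=0$ and \eqref{eq:shift} with $\phi(x)=x^+$ and $Y=1$,
\[
\EE L=\EE(M-\xi_0)^+-\EE M=\tfrac12\gamma^2\lambda^2\,\EE M\longrightarrow0 .
\]
The set of $s\in[0,1]$ with $M-s\xi_0<0$ has length $L/\xi_0$ if $\xi_0>0$, and is empty otherwise. For all other $s$ we have $|h(M-s\xi_0)-h(M)|\le\lambda|\xi_0|$. Thus $|A-h(M)|$ and $|B-h(M)|$ are both at most $\lambda|\xi_0|+2(L/\xi_0)\one(\xi_0>0)$, which tends to $0$ in probability. By dominated convergence and (H), the right side of \eqref{eq:main} equals
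\[
\EE\big[h(M)(\xi_0^2+2\eta)\big]+o(1).
\]

\emph{Step 3: averaging.} For every integrable function $Y$ of the process, \eqref{eq:shift} gives
\[
\EE\big[f(M)(Y\circ\theta-Y)\big]=\EE\big[(f(M)-uf(M-\xi_0))(Y\circ\theta)\big]\longrightarrow0,
\]
because $|f(M)-uf(M-\xi_0)|\le\min\{1,\,1-u+\lambda|\xi_0|\}$. Applying this to the shifts of $Y$, we get $\EE[f(M)(Y_n-Y)]\to0$ for each fixed $n$, where $Y_n=n^{-1}\sum_{k=0}^{n-1}Y\circ\theta^k$. As $0\le f\le1$, it follows that
\[
\limsup_{\lambda\to0}\big|\EE[f(M)(Y-\EE Y)]\big|\le\EE|Y_n-\EE Y| .
\]
The right side tends to $0$ as $n\to\infty$, by the mean ergodic theorem in $L^1$. Since $h(M)=1-f(M)$, we conclude that $\EE[h(M)Y]=\EE h(M)\,\EE Y+o(1)$. Taking $Y=\xi_0^2+2\eta$, which has mean $\gamma^2$, completes the proof.
\end{proof}

\section{Computation and examples}\label{sec:examples}

In this section $(X_t)$ is a stationary ergodic Markov chain with marginal law $\pi$ and transition operator $P$, and $g\in L^2(\pi)$ has mean zero. The transition operator of the reversed chain is the adjoint $P^*$. By the Markov property, (H) says that
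\begin{equation}\label{eq:markov}
g\sum_{k\ge1}u^kK^kg\quad\text{converges in $L^1(\pi)$ as $u\to1^-$, for $K=P^*$ or for $K=P$.}
\end{equation}

\begin{example}[The Dedecker--Rio condition]\label{ex:DR}
For a chain with transition operator $K$, the invariance principle of \cite{DR} assumes that $\sum_k gK^kg$ converges in $L^1(\pi)$. The proof in \cite{LS} applies it with $K=P^*$. A convergent series in a Banach space is Abel summable, so this assumption implies \eqref{eq:markov}.
\end{example}

\begin{example}[The Poisson equation and finite chains]\label{ex:poisson}
Theorem 17.4.4 of \cite{MT} assumes that $g=\hat g-P\hat g$ for some $\hat g\in L^2(\pi)$, which we may take to be centered. Then
\[
\sum_{k\ge1}u^kP^kg=uP\hat g-(1-u)\sum_{k\ge1}u^kP^{k+1}\hat g\longrightarrow P\hat g\quad\text{in $L^2(\pi)$,}
\]
since the Ces\`aro means of $P^k\hat g$, and hence its Abel means, tend to $0$ by the mean ergodic theorem. So \eqref{eq:markov} holds, in the same way if $P^*$ replaces $P$, and
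\[
\gamma^2=\pi(g^2+2gP\hat g)=\pi(\hat g^2)-\pi\big((P\hat g)^2\big).
\]
Such a $\hat g$ exists for every irreducible chain on a finite set, periodic or not. If moreover $g$ is integer valued and $g\le1$, then $q(t)=Q^\bullet(-1,t)$. This is the case used for the three cellular automata in \cite{LS}.
\end{example}

Uncorrelated stationary sequences need not satisfy the central limit theorem \cite{Herrndorf}. The last example shows that the same failure occurs for persistence.

\begin{example}[A finite limiting variance is not enough]\label{ex:counter}
Let $b_j=2^{4^j}$ for $j\ge0$. For $\sigma=\pm1$, a block of type $(j,\sigma)$ consists of $2^j$ increments equal to $\sigma b_j2^{-j}$, followed by $2^j$ increments equal to $-\sigma b_j2^{-j}$. Concatenate independent blocks, choosing type $(j,\sigma)$ with probability $b_j^{-2}/2$, and choosing a block made of a single increment $0$ with the remaining positive probability. The mean block length $\mu$ is finite.

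Let $X_t$ record the type of the current block and the position in it, and let $g(X_t)$ be the current increment. This Markov chain is irreducible, aperiodic and positive recurrent. Its unique stationary law gives mass $b_j^{-2}/(2\mu)$ to each position in a block of type $(j,\sigma)$, and we take the stationary version.

By symmetry of the signs, $\EE\xi_0=0$, and pairs of times in different blocks contribute nothing to the covariances. In a string of $n$ ones followed by $n$ minus ones, the products of entries at distance $k$ add up to $4(n-k)^+-(2n-k)^+$. So for $k\ge0$ we obtain the telescoping sum
\[
\EE(\xi_0\xi_k)=\frac4\mu\sum_{j\ge0}\Big(4^{-j}(2^j-k)^+-4^{-j-1}(2^{j+1}-k)^+\Big)=\frac4\mu\,(1-k)^+ .
\]
The increments are therefore square integrable and uncorrelated, with $\gamma^2=4/\mu\in(0,\infty)$.

Let $H_t$ be the sum of the increments of the current block up to and including time $t$. Each block sums to zero, so $S_t=H_t-H_0$, and $|H_t|\le b_i$ during a block of type $(i,\pm1)$. Hence for every $j$,
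\[
\EE M(t)\le2b_j+2(t+1)\,\EE\big[|H_0|\one(|H_0|>b_j)\big]\le2b_j+\frac{2(t+1)}{\mu}\sum_{i>j}\frac{2^{i+1}}{b_i}.
\]
The last sum is $O(2^jb_j^{-4})$. Along $t=b_j^3$ we thus have $\EE M(t)=O(t^{1/3})$, and by Lemma \ref{lem:key} and monotonicity,
\[
q(t)\le\EE M(t)/t=O(t^{-2/3}).
\]
So the conclusion of Theorem \ref{thm:2} fails for this chain, although all of its hypotheses other than (H) hold.
\end{example}

\end{document}
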